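\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{A Short Proof for Online Steiner Forest with Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Steiner forest, pairs of terminals in a metric space arrive one at a time, and the task is to keep a cheap subgraph that connects every pair seen so far. Long, Mahabadi, Sarkar, and Tarnawski showed that $O(\log n)$ amortized edge changes per arrival suffice for a constant competitive ratio. We give a short and elementary proof of their theorem, including its full tradeoff between competitive ratio and recourse. Our algorithm adds edges by a Kruskal-like rule and recomputes when the solution becomes too expensive.
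\end{abstract}

\section{Introduction}

In the \textbf{online Steiner tree} problem, $n$ terminals arrive one by one and must be kept connected at low cost. Imase and Waxman~\cite{IW91} proved that the optimal competitive ratio is $\Theta(\log n)$ when purchases are irrevocable, and proposed allowing a few edge changes, now called \emph{recourse}. Constant recourse per arrival turns out to be enough for a constant ratio, both on average~\cite{MSVW12} and in the worst case~\cite{GGK13}.

In the \textbf{online Steiner forest} problem, terminals arrive in pairs, and each terminal only has to be connected to the other member of its pair. Without recourse, Berman and Coulston~\cite{BC97} achieved the optimal ratio $O(\log n)$. The first constant-competitive algorithm with low recourse is a recent result of Long, Mahabadi, Sarkar, and Tarnawski~\cite{LMST26}, whose proof is the only one we are aware of.

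\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{LMST26}.

\begin{theorem}\label{thm:main}
Online Steiner forest in a metric space has an $O(1)$-competitive algorithm that makes $O(n\log n)$ edge insertions and deletions in total on any sequence of $n$ terminal pairs.
\end{theorem}

The proof covers their whole tradeoff, namely ratio $O(\log(n)/\lambda)$ with $O(n\lambda)$ changes for every $\lambda\in[1,\log n]$; see Theorem~\ref{thm:full}. The algorithm is deterministic. The only outside result we use is a $2$-approximation for offline Steiner forest, and it is needed only to make the running time polynomial.

\begin{remark}
Running the same algorithm separately on $k$ classes of edges gives ratio $O(k)$ with amortized recourse $O(\log^{(k)} n)$, where $\log^{(k)}$ is the $k$-fold iterated logarithm. For example, $O(\log\log n)$ recourse suffices for a constant ratio. This strengthening is proved in Appendix~\ref{sec:iterated} and is not used elsewhere.
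\end{remark}

\subsection{Related Work}

The algorithm of~\cite{LMST26} computes, after every arrival, the clustering hierarchy of the timed gluttonous algorithm of Gupta and Kumar~\cite{GK15}. It tracks which merges are inherited from the previous hierarchy, realizes the others by paths in contracted metrics, and pins a fraction of the edges on those paths. The analysis combines a dual solution maintained across arrivals with two theorems from~\cite{GK15}, one of which is the constant approximation guarantee of timed gluttonous. We need no hierarchy, inheritance, pinning or duality, and neither of the two theorems.

\paragraph{Ideas that we borrow.}
Our rule for adding edges is a variant, without rounding, of the Berman--Coulston algorithm as presented by Umboh~\cite[Section 4.1]{Umb15}. The acyclicity argument in Lemma~\ref{lem:online} follows Umboh's analysis, and bounding the $j$-th most expensive edge by $O(\OPT/j)$ is standard for online Steiner tree (see, e.g.,~\cite{AA93}). Lemma~\ref{lem:offline} is an easy case of the width argument behind the faithfulness theorem of~\cite{GK15}. Playing an $O(\log n)$ bound on all purchases against an $O(1)$ bound on one snapshot is also the strategy of~\cite{LMST26}. Doubling and periodic rebuilding are standard, and~\cite{LMST26} remark that recomputation handles the deletion-only setting. Our contribution is to treat the online algorithm's own edges as demands, which makes rebuilding work for arrivals.

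\subsection{Technical Overview}

Suppose that we know the final optimum $\OPT$. One would like to run an $O(\log n)$-competitive algorithm without recourse, and to switch to a fresh offline solution each time it has spent another $\OPT$. There would be $O(\log n)$ switches, each changing $O(n)$ edges.

\paragraph{The Barrier.}
The online algorithm also connects terminals that no demand asked it to connect, and it relies on those connections later. An offline solution for the demands need not preserve them.

\paragraph{Step 1: Adding Only Safe Edges.}
We let the online algorithm use an edge only if it is no longer than the demand at either endpoint. Such \emph{safe} edges suffice for an $O(\log n)$ ratio. Moreover, one forest of cost at most $2\,\OPT$ connects the endpoints of all safe edges. So we can afford to preserve every connection that the online algorithm has made, and it can run on unaware of the switches.

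\paragraph{Step 2: Guessing the Optimum.}
We guess $\OPT$ by doubling. When the guess changes, we keep the current solution forever. The costs of these frozen solutions grow geometrically, so the last one dominates.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:link} defines safe edges and the procedure that selects among them. Section~\ref{sec:alg} gives the algorithm and its analysis, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{LMST26}. At each \emph{arrival} $t=1,\dots,n$, a demand pair of two new terminals at positive distance is revealed, along with their distances to all earlier terminals.\footnote{A point that occurs in several pairs is represented by copies at distance $0$. The proofs allow this.} The distances $\dist(\cdot,\cdot)$ satisfy the triangle inequality. Let $D^{(t)}$ and $V^{(t)}$ be the pairs and the terminals seen up to arrival $t$. The two terminals of a pair are \emph{mates}, and $r(x)$ denotes the distance from $x$ to its mate.

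Any two terminals $x,y$ form an edge of cost $\dist(x,y)$. An edge set $F$ \emph{serves} a set $S$ of pairs of terminals if it contains an $x$--$y$ path for every $(x,y)\in S$. Edges are pairs too, so one edge set can serve another. After arrival $t$ the algorithm must output an edge set $F^{(t)}$ on $V^{(t)}$, not necessarily acyclic, that serves $D^{(t)}$. Let $\OPT^{(t)}$ be the minimum cost of such a set; it is attained by a forest. The algorithm is \emph{$\alpha$-competitive} if $\cost(F^{(t)})\le\alpha\,\OPT^{(t)}$ for all $t$. Its \emph{total recourse} is $\sum_t|F^{(t)}\mathbin{\triangle}F^{(t-1)}|$, where $F^{(0)}=\emptyset$. We write $H_m=\sum_{j=1}^m 1/j$.

\paragraph{Shortcutting.}
Walking around a tree and skipping unwanted or repeated vertices gives the following, by the triangle inequality.

\begin{observation}\label{ob:path}
Any set of vertices of a tree $T$ is the vertex set of a path of cost at most $2\,\cost(T)$.
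\end{observation}

\paragraph{Offline Solutions.}
For a set $S$ of pairs, consider the forests that serve $S$ and use only endpoints of pairs in $S$. Let $\Solve(S)$ be one of them whose cost is at most twice the minimum. The algorithm of Agrawal, Klein, and Ravi~\cite{AKR95} finds such a forest in deterministic polynomial time.

\begin{observation}\label{ob:solve}
We have $|\Solve(S)|\le 2|S|$, and $\cost(\Solve(S))\le 4\,\cost(F)$ for every forest $F$ that serves $S$, even if $F$ uses other terminals.
\end{observation}
\begin{proof}
$\Solve(S)$ is a forest on at most $2|S|$ vertices. For the cost, replace each tree of $F$ by a path through the endpoints of $S$ that it contains. The result serves $S$, uses only endpoints of $S$, and costs at most $2\,\cost(F)$ by Observation~\ref{ob:path}.
\end{proof}

\section{A Linking Procedure}\label{sec:link}

Call an edge $(x,y)$ \emph{safe} if
\[
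\dist(x,y)\le\min\{r(x),r(y)\}.
\]
This can be decided as soon as both endpoints have arrived.

\paragraph{The Linking Procedure.}
We grow a forest, initially empty, whose edges we call \emph{links}. At each arrival, \emph{scan} the safe edges that have a new terminal as an endpoint, in nondecreasing order of cost. Make an edge a link unless its endpoints are already connected by links. Links are never removed. Let $L^{(t)}$ be the set of links after arrival $t$, with $L^{(0)}=\emptyset$.

Once an edge has been scanned, its endpoints are connected by links. Since every demand pair is a safe edge, we get the following.

\begin{observation}\label{ob:links}
$L^{(t)}$ is a forest with fewer than $2t$ edges that serves $D^{(t)}$.
\end{observation}

The links themselves may be expensive, but they can always be served cheaply.

\begin{lemma}\label{lem:offline}
Some forest of cost at most $2\,\OPT^{(t)}$ serves $L^{(t)}$.
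\end{lemma}
\begin{proof}
Take an optimal forest $F^\star$ for $D^{(t)}$, and add links of $L^{(t)}$ to it for as long as this can be done without creating a cycle. The resulting forest serves $L^{(t)}$.

The added links form a forest whose nodes are the trees of $F^\star$. Root each of its components, and charge every added link to the tree $T$ at its child end. No tree is charged twice. If $x$ is the endpoint of the link in $T$, then the link costs at most $r(x)$ because it is safe, and $r(x)\le\cost(T)$ because $T$ connects $x$ to its mate. So the added links cost at most $\cost(F^\star)$ in total.
\end{proof}

\section{Our Online Algorithm}\label{sec:alg}

This section proves the full version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
For every $\kappa\ge1$, Algorithm~\ref{alg:main} is $16(8+\kappa)$-competitive and has total recourse at most $4n(1+6H_{2n}/\kappa)$ over $n$ arrivals. In particular, for every $\lambda\in[1,\log n]$, taking $\kappa=\log(n)/\lambda$ gives competitive ratio $O(\log(n)/\lambda)$ and total recourse $O(n\lambda)$.
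\end{theorem}

Theorem~\ref{thm:main} is the case $\kappa=1$, which requires no knowledge of $n$.\footnote{For a given $\lambda$, the value of $n$ is used only to set $\kappa$, and as in~\cite{LMST26} it can be guessed. Use $\kappa=\max\{1,\log(\hat n)/\lambda\}$ for $\hat n=2,4,8,\dots$. When the number of arrivals exceeds $\hat n$, double $\hat n$, rerun the algorithm on the input so far, and switch to the new run. The run for $\hat n$ inserts $O(\hat n\lambda)$ edges, and these bounds sum to $O(n\lambda)$.}

\subsection{Constructing the Online Solution}

The arrivals are divided into \emph{phases}, each with a fixed \emph{budget} $B$. The set $S$ holds the links created in the current phase, and the \emph{working set} $W$ serves them. New links are added to $W$ directly, and $W$ is \emph{rebuilt} when it costs too much. When a phase ends, its working set moves to the frozen set $Z$.

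\begin{algorithm}[H]
\caption{Link and Rebuild}\label{alg:main}
\begin{algorithmic}[1]
\State $B\gets0$ and $S,W,Z\gets\emptyset$
\For{each arrival $t$}
  \If{$\cost(\Solve(D^{(t)}))>B$}\label{line:test} \Comment{arrival $t$ opens a new phase}
    \State $B\gets2\,\cost(\Solve(D^{(t)}))$
    \State $Z\gets Z\cup W$, and then $S,W\gets\emptyset$
  \EndIf
  \State Add the new links $L^{(t)}\setminus L^{(t-1)}$ to both $S$ and $W$\label{line:add} \Comment{see Section~\ref{sec:link}}
  \If{$\cost(W)>(8+\kappa)B$}
    \State $W\gets\Solve(S)$\label{line:rebuild} \Comment{rebuild}
  \EndIf
  \State Output $F^{(t)}=Z\cup W$
\EndFor
\end{algorithmic}
\end{algorithm}

The first arrival opens a phase. Note that the links depend only on the input, so rebuilds have no effect on them.

\begin{lemma}\label{lem:budget}
Let $B$ be the budget of the phase containing arrival $t$. Then $\OPT^{(t)}\le B\le8\,\OPT^{(t)}$, and a rebuild at arrival $t$ leaves $\cost(W)\le8B$.
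\end{lemma}
\begin{proof}
The test on Line~\ref{line:test} ensures $B\ge\cost(\Solve(D^{(t)}))\ge\OPT^{(t)}$. Next, $B=2\,\cost(\Solve(D^{(s)}))$ for some $s\le t$. An optimal forest for $D^{(t)}$ serves $D^{(s)}$, so $B\le8\,\OPT^{(t)}$ by Observation~\ref{ob:solve}. Finally, $S\subseteq L^{(t)}$, so Lemma~\ref{lem:offline} and Observation~\ref{ob:solve} give $\cost(\Solve(S))\le8\,\OPT^{(t)}\le8B$.
\end{proof}

\subsection{Feasibility}\label{sec:feasibility}

Lines~\ref{line:add} and~\ref{line:rebuild} both preserve the property that $W$ serves $S$. Hence $Z$ serves the links of all earlier phases, and $F^{(t)}$ serves $L^{(t)}$. By Observation~\ref{ob:links}, it therefore serves $D^{(t)}$.

\subsection{Recourse}\label{sec:recourse}

We bound the number of rebuilds through the cost of the links. The next lemma is proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:online}
For every $\delta>0$, at most $3\,\OPT^{(t)}/\delta$ links in $L^{(t)}$ have cost at least $\delta$. Consequently, $\cost(L^{(t)})\le3H_{2t}\cdot\OPT^{(t)}$.
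\end{lemma}

Consider a phase with budget $B$, last arrival $t$, and final link set $S$. Lemmas~\ref{lem:online} and~\ref{lem:budget} give $\cost(S)\le\cost(L^{(t)})\le3H_{2n}B$. The working set starts empty and costs at most $8B$ after each rebuild. So each rebuild is preceded by the addition of links of total cost more than $\kappa B$, counted since the previous rebuild or the start of the phase. The phase thus has at most $3H_{2n}/\kappa$ rebuilds, and each inserts at most $2|S|$ edges by Observation~\ref{ob:solve}.

Edges enter $Z\cup W$ only on Lines~\ref{line:add} and~\ref{line:rebuild}, so the phase makes at most $|S|(1+6H_{2n}/\kappa)$ insertions. The sets $S$ of the different phases partition $L^{(n)}$, which has fewer than $2n$ edges. Every deletion undoes an earlier insertion, so the total recourse is at most $4n(1+6H_{2n}/\kappa)$.

\subsection{Approximation}\label{sec:approx}

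At the end of every arrival we have $\cost(W)\le(8+\kappa)B$, either because no rebuild was triggered or by Lemma~\ref{lem:budget}. Each budget is more than twice the previous one. Summing over the current phase and all earlier phases gives
\[
\cost(F^{(t)})\le(8+\kappa)\Bigl(B+\frac B2+\frac B4+\cdots\Bigr)=2(8+\kappa)B\le16(8+\kappa)\,\OPT^{(t)}.
\]

\subsection{Proof of Lemma~\ref{lem:online}}\label{sec:proof}

\begin{proof}
Call an edge \emph{long} if it costs at least $\delta$, and \emph{short} otherwise. Let $U=\{x\in V^{(t)}: r(x)\ge\delta\}$. Links are safe, so every long link has both endpoints in $U$.

\paragraph{Grouping the Terminals.}
Fix an optimal forest for $D^{(t)}$, and let $T$ be one of its trees that meets $U$. Then $\cost(T)\ge\delta$, since $T$ connects a terminal of $U$ to its mate. By Observation~\ref{ob:path}, the terminals of $U$ in $T$ lie on a path of cost at most $2\,\cost(T)$. Group them according to which of the intervals $[0,\delta),[\delta,2\delta),\dots$ contains their distance from the start, measured along the path. This gives at most $2\,\cost(T)/\delta+1\le3\,\cost(T)/\delta$ groups.

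Altogether, $U$ is partitioned into at most $3\,\OPT^{(t)}/\delta$ groups. Any edge inside a group is short, and it is safe because its endpoints lie in $U$.

\paragraph{Counting the Long Links.}
It suffices to show that the long links form a forest when each group is contracted to a node. They form no loops, since edges inside groups are short. Suppose that they form a cycle, possibly of two parallel edges. Wherever this cycle enters and leaves a group at different terminals, insert the edge between those terminals. We obtain a cycle $C$ of safe edges, in which every long edge is a link and every vertex is incident to a long edge of $C$.

Let $(x,y)$ be a short edge of $C$, where $x$ arrived no earlier than $y$. It is scanned at the arrival of $x$. The long edge of $C$ at $x$ is scanned at that arrival or a later one, and it costs more, so it is scanned after $(x,y)$. Hence the edge $e$ of $C$ that is scanned last is long, and is therefore a link. But when $e$ was scanned, the endpoints of every other edge of $C$ were already connected by links, and so were the endpoints of $e$. Thus $e$ was not made a link, a contradiction.

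\paragraph{Completing the Proof.}
If the $j$-th most expensive link has cost $\delta>0$, then we have just shown that $j\le3\,\OPT^{(t)}/\delta$. So this link costs at most $3\,\OPT^{(t)}/j$. Summing over $j<2t$ gives the bound on $\cost(L^{(t)})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:full}.

\section{Conclusion}\label{sec:conclusion}

The theorem of~\cite{LMST26} follows from two facts about one greedily built forest: it costs $O(\log n)\cdot\OPT$, and its connections can be reproduced at cost $2\,\OPT$. The following questions from~\cite{LMST26} are not settled by our argument, although Appendix~\ref{sec:iterated} narrows the gap in the first.

\begin{question}
Can the competitive ratio and the amortized recourse both be constant?
\end{question}

\begin{question}
Do similar bounds hold for worst-case recourse, or when pairs may also depart?
\end{question}

\appendix

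\section{Iterated-Logarithmic Recourse}\label{sec:iterated}

Let $\log^{(k)}$ denote the $k$-fold iterate of $x\mapsto\max\{1,\log_2x\}$.

\begin{theorem}
For every integer $k\ge1$, online Steiner forest has an $O(k)$-competitive algorithm with total recourse $O(n\log^{(k)}n)$, where the hidden constants do not depend on $k$. In particular, ratio $O(\log^*n)$ is achievable with total recourse $O(n)$.
\end{theorem}

\begin{proof}
We keep the phases of Algorithm~\ref{alg:main} and change only how $W$ is maintained. Let $N\ge1$ be the smallest power of two with $N\ge|S|$, counting the links of the current arrival. Put $\ell_0=N$ and $\ell_i=\log^{(i)}N$; this sequence is nonincreasing. Split $S$ into the classes
\begin{align*}
S_i&=\{e\in S:\ \ell_i^2B/N<\cost(e)\le\ell_{i-1}^2B/N\}\qquad(1\le i<k),\\
S_k&=\{e\in S:\ \cost(e)\le\ell_{k-1}^2B/N\}.
\end{align*}
They partition $S$, since a safe edge costs at most $\OPT^{(t)}\le B$. Each class has its own working set $W_i$, and $W=\bigcup_iW_i$. A new link is added to the working set of its class, and $W_i$ is replaced by $\Solve(S_i)$ whenever its cost exceeds $9B$. When $N$ changes, we empty all the sets $W_i$ and treat every link of $S$ as new.

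As in Lemma~\ref{lem:budget}, a rebuild leaves $\cost(W_i)\le8B$. So $W$ serves $S$ and costs at most $9kB$ after each arrival. The arguments of Sections~\ref{sec:feasibility} and~\ref{sec:approx} now give feasibility and ratio $144k$.

For the recourse, fix a maximal stretch of a phase during which $N$ is constant, and consider the classes at its end. By Lemma~\ref{lem:online}, the $j$-th most expensive link of any class costs at most $3B/j$. Writing $a=\ell_{i-1}^2$ and splitting the sum at $j=N/a$, we get
\[
\cost(S_i)\le\sum_{j=1}^{N}\min\Bigl\{\frac{aB}{N},\frac{3B}{j}\Bigr\}\le B+3B(1+\ln a)\le10\,\ell_iB .
\]
As in Section~\ref{sec:recourse}, $W_i$ is therefore rebuilt at most $10\ell_i$ times in the stretch, with at most $2|S_i|$ insertions each time. For $i=k$ this amounts to $O(N\ell_k)$ insertions. For $i<k$, Lemma~\ref{lem:online} gives $|S_i|\le3N/\ell_i^2$, so it amounts to $O(N/\ell_i)$ insertions.

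The nonempty classes with $i<k$ have distinct values $\ell_i\ge1$. These values decrease geometrically until they reach $1$, because $\log_2x\le2x/3$, so their reciprocals sum to $O(1)$. Including the at most $N$ links added directly, the stretch makes $O(N\log^{(k)}N)$ insertions. Summing over the powers of two $N$, a phase with final link set $S$ makes $O(|S|\log^{(k)}(4n))=O(|S|\log^{(k)}n)$ insertions. Summing over the phases proves the theorem.
\end{proof}

\end{document}
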